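# A sharp limit on dilute axion stars converting to photons in the Milky Way's magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how bright a dilute axion star can be in the Galactic magnetic field, and how fast it can decay, when the surrounding plasma may have any density profile. Both answers are set by the conductivity $\sigma$, which is nearly independent of density. With back-reaction included, the mean radio luminosity is at most $\Gamma_*M/4$ and the half-life is at least $0.686/\Gamma_*$, where $\Gamma_*=\sigma g^2B_0^2/m^2$. Explicit plasmas reach the half-life limit within 1%. They reach 33% of the luminosity limit throughout the range of interest, and all of it in an asymptotic regime. For $f_a=10^9$ GeV and $m=10^{-10}$ eV, the flux from 1 kpc is at most 0.053 Jy, sixteen orders of magnitude below the earlier estimate, and the half-life exceeds $7\times10^{13}$ years. We also bound the radiation that can leave an HII region, and show that mass loss does not move such a star out of resonance.

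## 1 Introduction

Axions arose from the strong CP problem and are leading candidates for dark matter [1]. Gravity can bind them into long-lived dilute stars, whose radius $R$ is much larger than the Compton wavelength $1/m$ [2,3]. In a magnetic field such a star acts as an antenna. Its emission is exponentially small in vacuum, but becomes large when the plasma frequency $\omega_p$ is close to $m$ [4,5].

Kyriazis [6] applied this resonance to the HII regions of the Milky Way, using a uniform collisionless plasma. He concluded that stars with decay constant $f_a<5\times10^{11}$ GeV would outshine Saturn, that the NCLE receiver might detect them, and that they could decay within hours. He left open the role of the turbulent magnetic field, and whether a decaying star stays in resonance.

Later work has not settled how strong the resonance can be. Purohit et al. [7] studied a uniform medium and argued that the required tuning is improbable. Their expansion fails at the resonance itself, and they note that density gradients can relax the tuning. Amakawa et al. [8] included collisions for a homogeneous axion field in a uniform plasma. Simulations by Corelli et al. [9] show that steep gradients and small cavities open further channels. Sum rules limit the power averaged over the axion mass [10], but not the height of a resonance.

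Here we optimize over all density profiles, so no argument about the likelihood of tuning is needed. The limits hold for any non-relativistic star, moving or at rest, and include back-reaction. They exclude the flux and the lifetime proposed in [6].

Our starting point is an idea from optics. Miller et al. [11] showed that a linear body of susceptibility $\chi$ takes at most $\frac{\omega}{2}\frac{|\chi|^2}{\mathrm{Im}\chi}\int|\mathbf E_{\rm inc}|^2$ from a fixed monochromatic field, and scatters at most a quarter of this. We extend their argument to a source that is depleted in time and to a kinetic plasma. The extension is useful because the density drops out for Coulomb collisions. The plasmas that reach our limit adapt the transparent mode of dielectric haloscopes [12], and our escape bound uses Agmon's method of exponential weights [13].

Sections 2 and 3 describe the star and the interstellar medium (ISM). Section 4 derives the limit on the flux and shows that it is reached. Section 5 treats the lifetime, and section 6 concludes. We use Heaviside–Lorentz units with $\hbar=c=k_B=1$.

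## 2 Dilute axion stars

Write the axion field as $\phi=(\psi e^{-imt}+\text{c.c.})/\sqrt{2m}$. Its mass density is $\rho=m|\psi|^2=m^2\langle\phi^2\rangle$, where the brackets average over one oscillation. Without electromagnetic fields,

$$
i\partial_t\psi=-\frac{\nabla^2\psi}{2m}+m\Phi\psi-\frac{|\psi|^2\psi}{8f_a^2},\qquad \nabla^2\Phi=4\pi G\rho . \tag{2.1}
$$

The stable dilute branch ends at the mass [3]

$$
M_{\max}=10.15\,\frac{f_a}{m\sqrt G}. \tag{2.2}
$$

Let $\delta=4f_a^2/M_{pl}^2$, with $M_{pl}$ the reduced Planck mass. The heaviest stars have $mR\sim\delta^{-1/2}$ and frequency $m+\mu$, where $|\mu|\sim m\delta$. Lighter stars have $R\propto1/M$ and $|\mu|\propto M^2$ [2,3].

Now add the coupling $g\phi\,\mathbf E\cdot\mathbf B$, a static field $\mathbf B_0(\mathbf x)$ and a plasma current $\mathbf j$. With $\mathbf B=\mathbf B_0+\mathbf b$,

$$
\dot{\mathbf E}=\nabla\times\mathbf b-\mathbf j-\dot{\mathbf s},\qquad \dot{\mathbf b}=-\nabla\times\mathbf E,\qquad \mathbf s\equiv g\phi\mathbf B_0 . \tag{2.3}
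$$

The axion equation acquires the source $g\mathbf E\cdot\mathbf B_0$, which is the back-reaction. The axion energy $\mathcal E_\phi$, including its gravitational part, then obeys $\dot{\mathcal E}_\phi=\int\dot{\mathbf s}\cdot\mathbf E$. Hence

$$
\frac{d}{dt}\Big[\mathcal E_\phi+\frac12\int(E^2+b^2)\Big]=-\int\mathbf j\cdot\mathbf E . \tag{2.4}
$$

Integrals without a measure are over space.

We make two standard approximations. First, as in [5,6], we omit the term $g\phi\,\mathbf E\cdot\mathbf b$, which describes two-photon processes. Second, the axion is non-relativistic: $\phi$ contains only frequencies near $m$ and wave numbers $k\ll m$. This discards the vacuum emission, which is suppressed by $e^{-\pi mR}$ [4]. It also discards virtual axions with $k\sim m$, which shift the permittivity by about $g^2B_0^2/m^2\sim10^{-36}$.

We will need the field $\mathbf E_0$ that a given $\phi$ would induce without plasma. Setting $\mathbf j=0$ in (2.3) and separating longitudinal and transverse Fourier modes gives

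$$
\mathbf E_0=-\mathbf s_L-\frac{\omega^2}{\omega^2-k^2}\,\mathbf s_T=-g\phi\mathbf B_0\,\big[1+O(k^2/m^2)\big]. \tag{2.5}
$$

This field is bound to the star. For Galactic velocities and $f_a\le10^{15}$ GeV, the correction is of order $10^{-6}$.

## 3 Properties of the ISM and radio telescopes

### 3.1 Galactic magnetic field

The regular and turbulent components of the Galactic field both have strengths of a few $\mu$G [14]. We let $\mathbf B_0(\mathbf x)$ contain both. It may vary across the star, because (2.5) only requires it to be smooth on the scale $1/m$, which is at most 2 km for the masses considered here. Section 4.4 drops this requirement too.

For numerical values we follow [6] and take $g=\alpha/f_a$. Then

$$
gB_0=1.43\times10^{-28}\ \text{eV}\left(\frac{10^9\ \text{GeV}}{f_a}\right)\left(\frac{B_0}{1\,\mu\text{G}}\right). \tag{3.1}
$$

### 3.2 Free electrons

Our limits use only one property of the plasma. The work done on it must split into stored energy $U$ and heat $q$, with

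$$
\int\mathbf j\cdot\mathbf E=\frac{dU}{dt}+\int q,\qquad U\ge0,\qquad q\ge\frac{j^2}{\sigma}. \tag{3.2}
$$

Here $U=0$ in the unperturbed state. We check this in two descriptions, each with an arbitrary electron density $n_e(\mathbf x)$.

In the Drude model, with collision frequency $\nu$ and gyrofrequency $\boldsymbol\Omega=e\mathbf B_0/m_e$,

$$
\partial_t\mathbf j+\nu\mathbf j=\omega_p^2\mathbf E+\boldsymbol\Omega\times\mathbf j . \tag{3.3}
$$

Multiplying by $\mathbf j/\omega_p^2$ gives (3.2), with $U=\int j^2/2\omega_p^2$ and $\sigma=\omega_p^2/\nu$.

In kinetic theory, write the electron distribution as $F_0(1+\zeta)$. Here $F_0$ is a Boltzmann distribution at temperature $T$, in the static potential that produces $n_e(\mathbf x)$. Define $\langle a,b\rangle=\int F_0\,ab\,d^3v$. The linearized kinetic equation is

$$
\partial_t\zeta+\mathcal D\zeta+\frac eT\,\mathbf v\cdot\mathbf E=-\mathcal C\zeta,\qquad \mathbf j=-e\langle\mathbf v,\zeta\rangle . \tag{3.4}
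$$

The streaming operator $\mathcal D$ includes the static forces and is antisymmetric after integration over space. The collision operator $\mathcal C$ is symmetric and non-negative. Multiplying by $TF_0\zeta$ and integrating gives the equality in (3.2), with $U=\frac T2\int\langle\zeta,\zeta\rangle$ and $q=T\langle\zeta,\mathcal C\zeta\rangle$.

Let $v_j$ be the velocity component along $\mathbf j$. It is orthogonal to the null space of $\mathcal C$, since collisions with ions relax momentum. The Cauchy–Schwarz inequality then gives

$$
j^2\le e^2\langle v_j,\mathcal C^{-1}v_j\rangle\langle\zeta,\mathcal C\zeta\rangle=\sigma q,\qquad \sigma=\frac{e^2}{T}\langle v_j,\mathcal C^{-1}v_j\rangle . \tag{3.5}
$$

This is Kohler's variational characterization of the static conductivity [15]. Thus (3.2) also covers Langmuir waves and Landau damping.

In ionized hydrogen, $\omega_p^2$ and $\nu$ are both proportional to $n_e$, apart from the Coulomb logarithm $\ln\Lambda$. With $T_4=T/10^4$ K, the standard values are [16]

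$$
\nu=7.3\times10^{-5}\,\text{s}^{-1}\,\frac{n_e}{\text{cm}^{-3}}\,\frac{\ln\Lambda}{20}\,T_4^{-3/2},\qquad
\sigma=1.96\,\frac{\omega_p^2}{\nu}=0.056\ \text{eV}\,\frac{20}{\ln\Lambda}\,T_4^{3/2}. \tag{3.6}
$$

The factor 1.96 is the kinetic correction to the Drude value. Collisions with neutral atoms only lower $\sigma$. We use $\sigma\le0.1$ eV, which covers $T\le10^4$ K and $\ln\Lambda\ge12$.

### 3.3 HII regions and radio telescopes

A typical HII region has $n_e=400\ \text{cm}^{-3}$ and $T=10^4$ K. Its plasma frequency is $7.4\times10^{-10}$ eV, or 180 kHz. Its collision frequency is $\nu=0.029\ \text{s}^{-1}=2.6\times10^{-8}\,\omega_p$.

NCLE observes above 80 kHz [17], which corresponds to $m\ge3.3\times10^{-10}$ eV. The detection threshold adopted in [6] is the flux of Saturn, about $10^7$ Jy.

## 4 Spectral flux density

### 4.1 The energy budget

Take any solution of the coupled equations, so that $\phi$ includes all back-reaction. Split the fields as $\mathbf E=\mathbf E_0+\mathbf E_1$ and $\mathbf b=\mathbf b_0+\mathbf b_1$. The first part is the field (2.5) of this actual $\phi$. The second solves the ordinary Maxwell equations with source $\mathbf j$. At $t=0$ the plasma is unperturbed and the second part vanishes.

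The energy $W=\frac12\int(E_1^2+b_1^2)$ obeys $\dot W=-\int\mathbf j\cdot\mathbf E_1$. Define the mass of the star together with its bound field by

$$
M=\mathcal E_\phi+\tfrac12\int(E^2+b^2)-W .
$$

It differs from $\mathcal E_\phi$ by at most about $(gB_0/m)M_0$, where $M_0=M(0)$. Equation (2.4) becomes

$$
\dot M=-\int\mathbf j\cdot\mathbf E_0 . \tag{4.1}
$$

A resonance can make $\mathbf E_1$ very large, but the star loses energy only through the small field $\mathbf E_0$. Fast conversion therefore needs a large current, and a large current produces heat.

To quantify this, let $V$ be a region containing the path of the star, and define

$$
H=\int_0^t\!dt'\!\int_V\frac{j^2}{\sigma},\qquad \mathcal E_{\rm out}=M_0-M-H,\qquad \xi=\int_0^t\frac{dt'}{M}\int\sigma E_0^2 . \tag{4.2}
$$

By (3.2) and (4.1), $M_0-M=W+U+\int dt'\int q$. It follows that

$$
\mathcal E_{\rm out}\ge W+U+\int_0^t dt'\int_{\text{outside }V}q\ \ge0 .
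$$

So $\mathcal E_{\rm out}$ bounds all the radiation that has left $V$, whether it is still travelling or has since been absorbed.

Put $y=\sqrt{M_0}-\sqrt M$. Equation (4.1) and the Cauchy–Schwarz inequality in space and time give

$$
y=\int_0^t\frac{dt'}{2\sqrt M}\int_V\mathbf j\cdot\mathbf E_0\le\frac12\sqrt{H\xi}.
$$

Hence $H\ge4y^2/\xi$. Since $M_0-M=2\sqrt{M_0}\,y-y^2$, we obtain

$$
0\le\mathcal E_{\rm out}\le2\sqrt{M_0}\,y-\Big(1+\frac4\xi\Big)y^2 . \tag{4.3}
$$

Maximizing the right side over $y$ bounds the radiation. Requiring it to be non-negative bounds the mass loss. This gives our main result:

$$
\boxed{\ \mathcal E_{\rm out}\le\frac{\xi}{4+\xi}\,M_0,\qquad M\ge\Big(\frac{4-\xi}{4+\xi}\Big)^2M_0\ } \tag{4.4}
$$

The second inequality applies for $\xi\le4$.

It remains to evaluate $\xi$. For $t\gg1/m$, equation (2.5) gives

$$
\xi=\int_0^t\Gamma_*\,dt',\qquad \Gamma_*=\frac{g^2}{m^2M}\int\sigma B_0^2\,\rho . \tag{4.5}
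$$

The plasma enters only through $\sigma$, so no resonance can amplify the small correction in (2.5). A turbulent magnetic field enters only through its mass-weighted mean square, which we denote by $B_0^2$ from now on. For constant $\Gamma_*$, the mean radio luminosity over $[0,t]$ satisfies

$$
L\le L_*\equiv\frac14\Gamma_*M_0,\qquad \Gamma_*=\frac{\sigma g^2B_0^2}{m^2}. \tag{4.6}
$$

We have assumed nothing about the shape of the star or the density profile.

### 4.2 Plasmas that reach the limit

We now show that (4.6) cannot be substantially improved. The profiles below are constructed for this purpose and are not models of the ISM.

Take a star at rest with a Gaussian profile, in a uniform field $\mathbf B_0$. Let the plasma be layered along a coordinate $x$ perpendicular to $\mathbf B_0$. We use (3.3) with constant $\sigma$ and, as in [6], without gyration. Write $X=\omega_p^2/m^2$ and $Q=\sigma/m\gg1$. To leading order in $1/Q$, the permittivity at frequency $m$ is $\epsilon=1-X+iX^2/Q$.

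We assume $(mR)^2\gg Q$. This holds for all dilute stars with $f_a\le5\times10^{11}$ GeV and $m\ge10^{-10}$ eV, since then $(mR)^2\gtrsim10^{12}$ and $Q\le10^9$.

First neglect transverse derivatives. The complex amplitudes obey

$$
E_1''+m^2(1-X)E_1=m^2XE_0-\frac{im^2X^2}{Q}E_1 , \tag{4.7}
$$

and $L_*$ corresponds to a power per unit area of $\frac\sigma8\int E_0^2\,dx$.

Build the plasma from many cells of length $\ell\ll R$. Each cell is symmetric and begins and ends in vacuum. We choose it so that the left side of (4.7) has unit transfer matrix across it. Let $u$ and $v$ be the solutions of this lossless homogeneous equation that start the cell with $(u,u')=(1,0)$ and $(v,v')=(0,m)$. Then $u$ is even and $v$ is odd about the centre of the cell.

Write $E_1=au+ibv$ and use variation of constants. If $F$ is the right side of (4.7), then $a'=-vF/m$ and $ib'=uF/m$. For each cell define

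$$
\Delta z=\frac mQ\int X^2u^2dx,\qquad p^2=\frac{\int X^2v^2dx}{\int X^2u^2dx},\qquad f=-\frac{imE_0}{\Delta z}\int Xu\,dx .
$$

The mixed integrals vanish by parity. In the cumulative variable $z\in[0,Z]$, the amplitudes therefore obey

$$
\frac{db}{dz}=f-a,\qquad \frac{da}{dz}=-p^2b,\qquad a(0)=-b(0),\qquad a(Z)=b(Z). \tag{4.8}
$$

The boundary conditions select outgoing waves.

We grade the cells so that $f$ is constant, and remove its phase. Summing $f^2\Delta z$ over the cells gives

$$
f^2Z=\sigma\int CE_0^2\,dx,\qquad C=\frac{\big(\int Xu\,dx\big)^2}{\ell\int X^2u^2dx}.
$$

Let $\Delta b=b(Z)-b(0)$. The emitted power per unit area is $\frac12[b(0)^2+b(Z)^2]\ge\frac14(\Delta b)^2$. Thus

$$
\frac{L}{L_*}\ge2C_{\min}\,\frac{(\Delta b)^2}{f^2Z}. \tag{4.9}
$$

The solution of (4.8) maximizes

$$
2f\Delta b-\int_0^Z\big[(db/dz)^2+p^2b^2\big]dz-b(0)^2-b(Z)^2 ,
$$

and the maximum equals $f\Delta b$. So $\Delta b$ decreases when $p$ increases. Solving the two constant cases gives

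$$
\Delta b\big|_{p=1}=f(1-e^{-Z}),\qquad \Delta b\big|_{p=0}=\frac{2fZ}{2+Z}. \tag{4.10}
$$

**Half-wave layers.** Let each cell contain one layer of index $n=\sqrt{1-X}$ and thickness $\pi/mn$, with a quarter wavelength of vacuum on each side. Inside the layer, $u=-n^{-1}\sin\vartheta$ and $v=\cos\vartheta$ for $0<\vartheta<\pi$. Therefore

$$
p=n\le1,\qquad C=\frac{8}{\pi^2(1+n)}\ge\frac4{\pi^2},\qquad Z=\frac m{2Q}\int\frac{X^2\,dx}{n^2(1+n)} .
$$

The grading $n^{-1}-n\propto E_0(x)$ makes $f$ constant, and its normalization can produce any $Z$. Choosing $Z=5/4$ gives

$$
\frac L{L_*}\ge\frac8{\pi^2}\,\frac{(1-e^{-Z})^2}{Z}=0.33 . \tag{4.11}
$$

Near the centre of the star, $n^2\sim\min(1,mR/Q)$. The number of cells, of order $mnR$, is then large, as required.

**Flat-topped layers.** If $mR\ll Q$ as well, we can make $u$ nearly constant. Take a core of index $n_c$ and thickness $h$, placed between two faces of index $n\sim(mR/Q)^{1/2}$. Choose

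$$
n^{-1}\ll mh\ll n^{-2},\qquad mh\ll n_c^{-1}\ll Q^{1/2}.
$$

These conditions are compatible for $Q^{1/2}\ll mR\ll Q$.

At phase $\vartheta$ into a face, measured from the core, $u\propto\cos(\vartheta+\gamma_1)$ and $v\propto\cos(\vartheta-\gamma_2)$. Matching to the core gives

$$
\tan\gamma_1=\frac{n_c}{n}\tan\frac{mn_ch}2,\qquad \tan\gamma_2=\frac{n_c}n\cot\frac{mn_ch}2\simeq\frac2{mhn}.
$$

The layer is reflectionless when $uv+u'v'/m^2=0$ at its surface, that is, when

$$
\tan(\vartheta+\gamma_1)\tan(\vartheta-\gamma_2)=-n^{-2}.
$$

Since $n,\gamma_1\ll\gamma_2\ll1$, there is a root $\vartheta\simeq\pi/2-\gamma_1+n^2/\gamma_2$, which fixes the thickness of the faces. Vacuum gaps of about half a wavelength then complete the transfer matrix to unity.

In the core, which fills almost the whole cell, $|u|\simeq1/n$ and $|v|\lesssim mhn$. Hence $C\to1$ and $p\sim mhn^2\to0$. Take $n\propto1/E_0(x)$, end the stack where $E_0$ is negligible, and set $Z=2$. Equations (4.9) and (4.10) give

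$$
L/L_*\to1 . \tag{4.12}
$$

The constant $1/4$ in (4.6) is therefore optimal.

**Transverse structure.** The Gaussian factorizes, so all its transverse Fourier components, with $k_\perp\sim1/R$, have the same profile in $x$. For the two polarizations, $E_1''$ in (4.7) is replaced by $E_1''-k_\perp^2E_1$ or by $[E_1'/(1-k_\perp^2/m^2\epsilon)]'$. The accumulated correction to (4.8) is of order

$$
\frac{k_\perp^2}{m}\int\Big(u^2+v^2+\frac{u'^2+v'^2}{m^2|\epsilon|}\Big)dx\ \lesssim\ \frac1{mR}+\frac Q{(mR)^2}+\frac1{Qn_c^2}.
$$

The last term occurs only for flat-topped layers. All three terms are small under our assumptions.

### 4.3 The flux at Earth

At distance $r$ and in bandwidth $\mathcal B$, the flux density averaged over time and direction is $S=L/4\pi r^2\mathcal B$. For comparison with [6] we take $\mathcal B=0.1\,m/2\pi$.

For $f_a=10^9$ GeV, $m=10^{-10}$ eV, $B_0=1\,\mu$G and $\sigma=0.1$ eV, we have $\Gamma_*=3.1\times10^{-22}\ \text{s}^{-1}$ and $M_{\max}=2.0\times10^{38}$ J. Thus $L_*=1.5\times10^{16}$ W for the heaviest star, and every stable dilute star satisfies

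$$
S\le0.053\ \text{Jy}\left(\frac{\sigma}{0.1\ \text{eV}}\right)\left(\frac{10^9\ \text{GeV}}{f_a}\right)\left(\frac{10^{-10}\ \text{eV}}m\right)^4\left(\frac{B_0}{1\,\mu\text{G}}\right)^2\left(\frac{1\ \text{kpc}}r\right)^2 . \tag{4.13}
$$

At the same reference values, equation (4.6) of [6] reads $S\sim10^{-21}\delta^{-2}$ Jy.

| $f_a$ (GeV) | Estimate of [6] (Jy) | Limit (4.13) (Jy) |
|---|---|---|
| $10^{9}$ | $2\times10^{15}$ | $5.3\times10^{-2}$ |
| $10^{10}$ | $2\times10^{11}$ | $5.3\times10^{-3}$ |
| $10^{11}$ | $2\times10^{7}$ | $5.3\times10^{-4}$ |

The difference has two causes. The $(mR)^6$ law used in [6] carries a factor $(1-\omega_p^2/\omega^2)^{1/2}$. The law holds only when this factor is below about $1/mR$, whereas the $\delta^{-2}$ scaling treats it as a constant. In addition, the collisionless resonance has a width of order $m\delta$, which is far smaller than $\nu$.

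The limit is more than eight orders of magnitude below Saturn's flux. In the NCLE band it falls to $4.4\times10^{-4}$ Jy. Even with $B_0=10\,\mu$G and a fractional bandwidth of $10^{-6}$, it stays below $5\times10^3$ Jy in that band. Beaming can raise the flux to $N$ times its mean on at most a fraction $1/N$ of directions.

### 4.4 Escape from an HII region

The profiles of section 4.2 are surrounded by vacuum. A real nebula also absorbs the signal on its way out. Ray optics fails near $\omega_p=m$ and in rough media, so we derive the attenuation from the wave equation.

Consider one frequency $\omega>|\boldsymbol\Omega|$ in the model (3.3). Neither $\phi$ nor $\mathbf B_0$ needs to be smooth here. Choose a function $\kappa(\mathbf x)$, bounded below by a positive constant, such that

$$
\kappa\le\frac{\nu\omega_p^2}{(\omega+|\boldsymbol\Omega|)^2+\nu^2},\qquad \kappa+|\nabla\ln\kappa|\le\eta\,\omega . \tag{4.14}
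$$

The first condition and (3.3) imply $|\mathbf j|^2/\sigma\ge\kappa|\mathbf E|^2$. Only the lower bound $\kappa$ must vary slowly. The density itself may be discontinuous.

Let $\mathcal O$ be the exterior of the nebula. Let $\tau(\mathbf x)$ be the least value of $\int\kappa\,dl$ over paths from $\mathbf x$ to $\mathcal O$, so that $|\nabla\tau|\le\kappa$. For $0<\theta<1/(1+\eta)$, put $w=e^{-\theta\tau}$ and

$$
\mathcal H=\int\frac{w|\mathbf j|^2}{\sigma},\quad A_E^2=\int\kappa w|\mathbf E|^2,\quad A_b^2=\int\kappa w|\mathbf b|^2,\quad A_s^2=\omega^2\int\frac{w|\mathbf s|^2}\kappa .
$$

Equations (2.3) and (3.3) give the complex Poynting identity

$$
\nabla\cdot(\mathbf E\times\mathbf b^*)=i\omega\big(|\mathbf b|^2-|\mathbf E|^2-\mathbf E\cdot\mathbf s^*\big)-\frac{|\mathbf j|^2}\sigma+iK , \tag{4.15}
$$

where $K=-\mathrm{Im}(\mathbf E\cdot\mathbf j^*)\ge(\omega-|\boldsymbol\Omega|)|\mathbf j|^2/\omega_p^2\ge0$.

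Integrate the real part against $w$ and the imaginary part against $\kappa w$. There are no surface terms, because the medium absorbs everywhere. We have $|\nabla w|\le\theta\kappa w$ and $|\nabla(\kappa w)|\le\eta\omega\kappa w$. The Cauchy–Schwarz inequality then yields

$$
\mathcal H\le A_EA_s+\theta A_EA_b,\qquad A_b^2\le A_E^2+\eta A_E(A_b+A_s).
$$

The second inequality implies $A_b\le(1+\eta)A_E+\eta A_s$. Substituting this into the first and using $A_E^2\le\mathcal H$ gives

$$
[1-\theta(1+\eta)]\sqrt{\mathcal H}\le(1+\eta)A_s .
$$

All the power that reaches $\mathcal O$ is eventually absorbed there. Since $w=1$ on $\mathcal O$, this power is at most $\mathcal H/2$. With $\rho=\omega^2|\phi|^2/2$, we conclude that

$$
L_{\rm esc}\le\left[\frac{1+\eta}{1-\theta(1+\eta)}\right]^2\int\frac{g^2B_0^2\,\rho}{\kappa}\,e^{-\theta\tau}. \tag{4.16}
$$

Tunnelling, scattering and mode conversion therefore cannot evade the optical depth $\tau$. Different frequencies add in the mean power, so the result also applies to a population of stars.

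As an example, take the resonant density to be $400\ \text{cm}^{-3}$, and consider all axions in gas with at least 99% of this density. Suppose that at distance $d$ from that gas the density falls no faster than $e^{-d/d_0}$, down to a small ambient value. Let $d_0=4\times10^{14}$ cm. This is one mean free path of an ionizing photon in neutral gas of that density, and so is the scale of an ionization front.

We may take $\kappa\simeq\nu e^{-2d/d_0}$, levelling off at the ambient value, and $\mathcal O=\{d\ge3d_0\}$. Then $\eta\simeq3\times10^{-8}$ and $\tau\gtrsim\nu d_0/2>180$. With $\theta=0.99$, the prefactor times the exponential in (4.16) is below $10^{-73}$.

Even $10^{12}M_\odot$ of axions placed in such gas, with $B_0=100\,\mu$G and $f_a=10^9$ GeV, would send out less than $10^{-33}$ W. For these nebulae the conclusion does not depend on the number or distribution of stars. A much sharper edge would weaken (4.16), but (4.13) would still hold.

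## 5 Decay time scales

Setting $M=M_0/2$ in (4.4) requires $\xi\ge4(3-2\sqrt2)$. The half-life in any plasma obeying (3.2) is therefore

$$
t_{1/2}\ge\frac{0.686}{\Gamma_*}=7.0\times10^{13}\ \text{yr}\left(\frac{0.1\ \text{eV}}\sigma\right)\left(\frac{f_a}{10^9\ \text{GeV}}\right)^2\left(\frac m{10^{-10}\ \text{eV}}\right)^2\left(\frac{1\,\mu\text{G}}{B_0}\right)^2 . \tag{5.1}
$$

To see that this is nearly attained, place a star at rest in a uniform magnetized Drude plasma with $\omega_p=m$. The field obeys

$$
\nabla\times\nabla\times\mathbf E-\omega^2\epsilon\,\mathbf E=\omega^2\mathbf s .
$$

The dissipative part of the tensor $\epsilon$ is approximately $\nu/m$, so $\|\epsilon^{-1}\|\lesssim m/\nu$. The curl term is thus a relative correction of order $1/(m\nu R^2)$. Replacing $\omega$ by $m$ makes a relative error of order $|\mu|/\nu$. Both are at most of order $m\delta/\nu$, which is below $10^{-5}$ for $f_a\le5\times10^{11}$ GeV in the nebula of section 3.3.

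It follows that $\mathbf E=-\mathbf s/\epsilon_\parallel$, where $\epsilon_\parallel=i\nu/(m+i\nu)$ is the permittivity along $\mathbf B_0$. Back-reaction then adds to the right side of the first equation in (2.1) the term

$$
\frac{g^2B_0^2}{2m\epsilon_\parallel}\,\psi=\Big(\frac{g^2B_0^2}{2m}-\frac i2\,\frac{g^2B_0^2}\nu\Big)\psi . \tag{5.2}
$$

The other terms conserve the mass, and here $g^2B_0^2/\nu=\Gamma_*$. Hence

$$
M=M_0e^{-\Gamma_*t},\qquad t_{1/2}=0.693/\Gamma_* , \tag{5.3}
$$

which is within 1% of (5.1). This rate agrees with the peak heating rate found for homogeneous dark matter in [8]. Equation (4.4) shows that no inhomogeneous plasma can appreciably exceed it.

This solution also answers the question about detuning raised in [6]. While $\Gamma_*\ll|\mu|$, the star moves adiabatically down the dilute branch, with $R\propto1/M$ once it is well below $M_{\max}$. Its frequency changes in total by at most about $m\delta$, far less than the resonance width $\nu$. Both errors estimated above shrink as it expands. Unlike the dense clumps studied in [5], it never leaves resonance through its own mass loss.

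Finally, a lifetime of hours is impossible even without collisions. Start from $\mathbf E=\mathbf b=0$, and let $D$ be the energy lost by the axion field. In any plasma that supplies no net energy, (2.4) gives $\frac12\int E^2\le D$. Up to the fractional binding energy, we also have $\frac12\int\dot\phi^2\le M_0-D$. For a field no stronger than $B_0$,

$$
\dot D=-g\int\dot\phi\,\mathbf B_0\cdot\mathbf E\le2gB_0\sqrt{D(M_0-D)}\quad\Longrightarrow\quad D\le M_0\sin^2(gB_0t) \tag{5.4}
$$

until $t=\pi/2gB_0$. For $f_a=10^9$ GeV and $B_0=1\,\mu$G, complete conversion takes at least $2\times10^5$ years. In the three hours quoted in [6], the star loses less than $10^{-17}$ of its mass.

## 6 Conclusions and outlook

The conversion of a dilute axion star in the Galactic magnetic field is limited by one rate, $\Gamma_*=\sigma g^2B_0^2/m^2$. For every density profile, and with back-reaction included, the half-life is at least $0.686/\Gamma_*$ and the mean radio luminosity is at most $\Gamma_*M_0/4$.

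The first limit is sharp to 1%. The second is asymptotically attained for $Q^{1/2}\ll mR\ll Q$. For larger stars we have located the optimum between 0.33 and 1 times the limit, and its exact value remains open.

These limits rule out the signal proposed in [6], even for perfect tuning. Turbulence on scales above $1/m$ changes them only through the mean square field. For nebulae with smooth edges, absorption also removes the resonant signal of the whole stellar population.

Our bounds concern mean power, so they do not exclude rare narrow beams or short bursts of stored energy. They do not cover stimulated decay into two photons [18], or plasmas that supply energy through beams or instabilities.

The derivation of (4.4) never used the equilibrium structure of the star. It applies equally to miniclusters, streams and diffuse dark matter, and can serve as a check on simulations of conversion in irregular collisional plasmas.
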